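# Simple Multi-Item Mechanisms for Buyers with Costly Participation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has many items and faces many buyers, each with a private cost of participating that is independent of her values. Approximately revenue-optimal mechanisms in this model were known only for a single item. We show that charging each buyer in turn an entry fee and item prices earns a constant fraction of the optimal revenue for all XOS valuations over independent items, provided that the cost distributions satisfy a doubling condition. With no condition on the distributions, the same guarantee holds if the simple mechanism faces costs scaled by any fixed factor below $1/2$. It fails for every factor above $1/2$. For arbitrary unscaled costs and values with monotone hazard rate, sequential item pricing is a $14$-approximation for unit-demand buyers, and one bundle price is a constant approximation for an additive buyer. If the hazard rate condition is relaxed slightly, pricing loses an unbounded factor even for one item. We also show that exact optimization is NP-hard for one item and one buyer whose cost is correlated with her value. These results answer the three open questions listed by Gonczarowski, Immorlica, Li and Lucier.

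## 1 Introduction

A central finding of multi-item auction theory is that simple pricing is approximately optimal when values are independent across items and the items are not complements. This holds for unit-demand buyers (Chawla et al., 2010, 2015), an additive buyer (Babaioff et al., 2020), a subadditive buyer (Rubinstein and Weinberg, 2018), and many XOS buyers (Cai and Zhao, 2017). All of these theorems assume that participation is free. In practice, a buyer who deals with one seller must often spend time or give up an offer from another, and only she knows what this costs her.

Gonczarowski, Immorlica, Li and Lucier (2024), henceforth GILL, studied such private participation costs for a single item. They asked whether simple mechanisms remain approximately optimal with several items.

A small example shows the difficulty. An additive buyer values each of two items at \$3 or \$8, independently, and her participation cost is \$10. She would never participate for one item alone, so the items have become complements. If she participates and values the first item at \$3, she must value the second at \$8, so the values of participants are correlated. Participation costs thus undo both hypotheses of the theory. We identify broad conditions under which its conclusion survives, and show that it fails without them.

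### 1.1 Our Contributions

A *tariff* consists of an entry fee and a price for each item. A *sequential tariff* fixes one tariff per buyer in advance and visits the buyers in a given order. Each buyer sees the unsold items and then decides whether to participate. Such a mechanism is deterministic, and every buyer has a dominant strategy.

Let $\mathrm{Tariff}$ be the supremum of its revenue, and let $\mathrm{Item}$ be the same supremum with zero fees. Let $\mathrm{Tariff}_\beta$ be the supremum when every cost $c$ is replaced by $\beta c$. The benchmark $\mathrm{OPT}$ is always the optimal revenue under the original costs. Our guarantees hold for every order of the buyers.

**Arbitrary Value Distributions.** A cost distribution with CDF $G$ is *$\Delta$-doubling* if $G(2t)\le\Delta G(t)$ for all $t\ge0$. Every distribution with a non-increasing density on $[0,\infty)$, such as the exponential or the uniform on $[0,b]$, is $2$-doubling. A cost that is zero with probability at least $1/\Delta$ is $\Delta$-doubling.

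**Theorem 1.** *Suppose that all valuations are XOS over independent items.*

*(a) If all cost distributions are $\Delta$-doubling, then $\mathrm{OPT}\le O(\Delta^2)\cdot\mathrm{Tariff}$.*

*(b) For arbitrary cost distributions and every $\epsilon\in(0,\frac14]$, we have $\mathrm{OPT}\le O(\epsilon^{-2}\log\frac1\epsilon)\cdot\mathrm{Tariff}_{1/2-\epsilon}$.*

*The hidden constants are absolute. With one buyer, both parts hold for subadditive valuations over independent items.*

For zero costs, part (a) recovers the constant-factor guarantees cited above, with a larger constant. The threshold $1/2$ in part (b) is exact.

**Theorem 2.** *For every $\beta\in(\frac12,1]$ and every $K$, there is an additive buyer with two independent items such that every menu of at most $K$ lotteries earns less than $\mathrm{OPT}/K$, even when it faces the cost $\beta c$.*

**Arbitrary Cost Distributions.** GILL's third question asks about unit-demand and other multi-item valuations whose item values have monotone hazard rate (MHR) or decreasing marginal revenue (DMR). In the next two theorems the costs are not scaled and need not be doubling.

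**Theorem 3.** *Consider any number of unit-demand buyers with independent item values. If every value distribution is MHR or DMR, then $\mathrm{OPT}\le14\cdot\mathrm{Item}$. The same bound holds for arbitrary value distributions if the costs are public.*

**Theorem 4.** *For one additive buyer with independent MHR item values, a single price for the grand bundle is a $71$-approximation.*

The MHR condition says that the virtual value $\phi$ has slope at least $1$. Under it, GILL prove that a posted price is exactly optimal for one item. Their first question is whether a posted price is approximately optimal without such conditions. It is not, and the slope $1$ is a sharp boundary.

**Theorem 5.** *(a) For every $\epsilon>0$ and $d$, there is a single-item buyer with $\phi'\ge1-\epsilon$ and an independent cost taking $d$ values from whom every posted price earns $O(\mathrm{OPT}/d)$.*

*(b) There is a buyer who wants at most two of $m$ items, with independent MHR values, from whom every tariff earns $O(\mathrm{OPT}/m)$.*

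Part (b) shows that Theorems 3 and 4 do not extend to the $k$-demand valuations lying between them.

**Exact Optimization.** GILL's second question is whether the optimal mechanism can be computed in time polynomial in the support size. As in their general model, value and cost may be correlated here.

**Theorem 6.** *Computing the optimal revenue for one item and one buyer, with an explicitly listed distribution over value–cost pairs, is NP-hard.*

### 1.2 Related Work

Our model is that of GILL with several items. Random participation is a standard model of competition in nonlinear pricing (Armstrong and Vickers, 2001; Rochet and Stole, 2002), where the emphasis is on exact solutions in structured environments. We know of no earlier constant-factor guarantee for multi-item revenue with private participation costs.

Without such costs, the theory of simple mechanisms also includes Hart and Nisan (2017) and Cai et al. (2016). Sequential tariffs were used by Chawla and Miller (2016) and Cai and Zhao (2017). Entry fees combined with sales at production cost are analyzed by Ma and Simchi-Levi (2021) and Bergemann et al. (2026). Eden et al. (2021) handle complements, at a loss that grows with the degree of complementarity.

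Several of our tools have earlier sources. Lemma 2 builds on the ex-ante relaxation of Alaei (2014), the use of Lagrange multipliers as production costs by Chawla et al. (2023), and the contention resolution framework of Chawla et al. (2025). Lemma 4 treats the favorite item separately and restores incentives by discounting prices, following Balcan et al. (2008) and Rubinstein and Weinberg (2018). Lemma 5 adapts the stopping argument of Hoffmann-Jørgensen (1974). The tilting argument in Lemma 8 takes the place of the monotonicity theorem of Efron (1965), which assumes log-concave densities. Theorem 2 embeds a correlated instance in the style of Briest et al. (2015) and Hart and Nisan (2019) into an independent one.

### 1.3 Roadmap

Section 2 gives the model, and Section 3 reduces many buyers to one. Section 4 proves Theorem 1. Section 5 proves Theorems 3 and 4, and Section 6 discusses what remains open. The negative results are proved in the appendices.

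## 2 Model and Preliminaries

There are $n$ independent buyers and a set $M=\{1,\dots,m\}$ of items. A buyer's type is a valuation $v$ and a cost $c\ge0$ with CDF $G$. Except in Theorem 6, $c$ is independent of $v$. If she participates, receives $S$ and pays $p$, her utility is $v(S)-p-c$. Otherwise she receives nothing, pays nothing and has utility zero. We assume $\mathbf E[v(M)]<\infty$.

**Valuations.** A valuation is *subadditive over independent items* if it is monotone and subadditive, $v(\emptyset)=0$, and there are independent signals, one per item, such that $v(S)$ depends only on the signals of the items in $S$. It is *XOS* if, in addition, each $S$ has weights $a_j\ge0$ with $\sum_{j\in T}a_j\le v(T)$ for all $T\subseteq S$, and with equality for $T=S$. Special cases are unit-demand valuations $\max_{j\in S}v_j$ and additive valuations $\sum_{j\in S}v_j$.

A distribution $F$ with density $f$ has virtual value $\phi(v)=v-(1-F(v))/f(v)$. It is *MHR* if $f/(1-F)$ is non-decreasing, or equivalently if $1-F$ is log-concave. It is *DMR* if its support is a bounded interval on which $f\phi$ is non-decreasing.

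**Mechanisms.** As in GILL, a mechanism is any protocol in which a buyer's first action is her participation decision. Before that decision, the seller may send her messages that depend on the history. In equilibrium, every type best responds after every message. $\mathrm{OPT}$ is the supremum of the revenue over all protocols and equilibria.

Under a tariff, a buyer participates when indifferent, and breaks ties among bundles by a fixed rule that does not depend on $c$. Infinite prices are allowed.

We use the optimality of posted prices without costs in the following form.

**Lemma 1** (Myerson, 1981). *Let $\psi(z)\ge0$ be the payment rule of a truthful, individually rational mechanism for one item and one buyer with value $z\ge0$ and no cost. For every finite measure $\mu$, we have $\int\psi\,d\mu\le\sup_{r>0}r\,\mu([r,\infty))$.*

## 3 A Reduction to One Buyer with Production Costs

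Fix a buyer. A *rule* specifies a set of participating types and gives each one an *entry* $(L,p)$, consisting of a lottery over bundles and a price. For every participant, and every entry $(L',p')$ in the rule, we require
$$v(L)-p\ \ge\ \max\{c,\ v(L')-p'\}.\tag{1}$$

For production costs $\kappa\in\mathbb R^m_{\ge0}$, let $\kappa(L)$ be the expected production cost of $L$. Let $\mathrm{Profit}(\kappa)$ be the supremum over rules of $\mathbf E[(p-\kappa(L))\mathbf 1\{\text{participates}\}]$. Deleting participants preserves (1). When bounding this quantity, we may therefore assume that every participant has $p>\kappa(L)$.

A random set $A\subseteq M$ is *$\delta$-depleted* if it is independent of the buyer's type and $\Pr[j\notin A]\le\delta$ for all $j$. Suppose that only $A$ is available and that the buyer's cost is $\beta c$. Let $\mathrm{Simple}_\beta(\kappa,A)$ be the supremum, over tariffs with prices at least $\kappa$, of her expected payment minus the production cost of her purchase.

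**Lemma 2.** *Let $\alpha\ge a\ge1$. Suppose that $\mathrm{Profit}(a\kappa)\le\alpha\cdot\mathrm{Simple}_\beta(\kappa,A)$ for every buyer, every $\kappa$, and every $(a/\alpha)$-depleted $A$. Then $\mathrm{OPT}\le\alpha\cdot\mathrm{Tariff}_\beta$. The same implication holds when all tariffs are restricted to have zero fee.*

*Proof.* Fix a protocol and an equilibrium. Let $R_i$ be the expected payment of buyer $i$, and let $q_{ij}$ be the probability that she receives item $j$, so that $\sum_iq_{ij}\le1$. The history before her participation decision is independent of her type. Given the messages she has received, the continuation strategies of the participating types define entries that satisfy (1). Averaging over the messages gives
$$R_i-\kappa\cdot q_i\le\mathrm{Profit}_i(\kappa)\quad\text{for all }\kappa\ge0.\tag{2}$$

Put $\delta=a/\alpha$ and fix a $\delta$-depleted $A$. Each tariff for buyer $i$ yields an expected revenue $y$ and a vector $s$ of sale probabilities. The closed convex hull $C$ of these points is compact and contains $0$. We claim that $C$ contains a point with $y\ge R_i/\alpha$ and $s\le\delta q_i$.

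If not, strict separation gives $\lambda\ge0$ and $\kappa\ge0$ with
$$\max_{(y,s)\in C}(\lambda y-\kappa\cdot s)<\lambda R_i/\alpha-\delta\,\kappa\cdot q_i.$$
Since $0\in C$, we have $\lambda>0$, and we may take $\lambda=1$. By the hypothesis and (2), the left side is at least $(R_i-a\kappa\cdot q_i)/\alpha$. This equals the right side, a contradiction.

Now fix a small $\zeta>0$. Approximate the claimed point by a finite mixture of tariffs, and withhold the offer with probability $\zeta$. This gives a random tariff that earns at least $(1-\zeta)R_i/\alpha-\zeta/n$ and sells item $j$ with probability at most $(1-\zeta)\delta q_{ij}+\zeta\delta/n$.

Choose such tariffs independently for the buyers in order, taking $A$ to be the set left by the earlier buyers. The bounds on the sale probabilities sum to at most $\delta$, so $A$ is always $\delta$-depleted. The total revenue is at least $(1-\zeta)\sum_iR_i/\alpha-\zeta$. Fix the best realization of the tariffs, and let $\zeta\to0$. ∎

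## 4 Approximate Optimality of Tariffs for Arbitrary Values

Fix one buyer and production costs $\kappa$. Set
$$\beta=\tfrac12-\epsilon,\qquad\eta=\epsilon/4\le\tfrac1{16},\qquad\theta=\tfrac12-\eta.$$
The net valuation $w(S)=\max_{T\subseteq S}(v(T)-\kappa(T))$ is again subadditive over independent items. Write
$$V=w(M),\quad z_j=w(\{j\}),\quad V_{-j}=w(M\setminus\{j\}),\quad W=\min_jV_{-j},\quad H(t)=\Pr[V\ge t].$$
Let $\tau$ be a median of $V$. We compare both the optimal profit and the profit of tariffs with the quantities
$$B=\sup_{t>0}\ t\,G((1+\eta)t)\,H(\theta t),\qquad D_j=\sup_{r>0}\ r\,\mathbf E\Big[G\Big(\frac{z_j}{2\theta}\Big)\mathbf 1\{z_j\ge r,\ z_j>2\tau\}\Big].$$

### 4.1 The Profit of Tariffs

**Lemma 3.** *If $v$ is XOS and $A$ is $\eta$-depleted, then $\mathrm{Simple}_\beta(\kappa,A)\ge\max\{\eta B/2,\ \sum_jD_j/5\}$. For $A=M$, subadditivity suffices.*

*Proof.* Fix $v$. Let $T$ attain $w(M)$, and let $a_j$ be XOS weights for $T$. Then $w(S)\ge\sum_{j\in T\cap S}(a_j-\kappa_j)^+$ for every $S$, with equality for $S=M$. Hence $\mathbf E_A[V-w(A)]\le\eta V$. By Markov's inequality, $w(A)\ge(1-2\eta)V$ with probability at least $1/2$. This is our only use of the XOS property.

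Offer the prices $\kappa$ with the fee $\eta t$. On the event just described, a buyer with $V\ge\theta t$ has surplus at least
$$((1-2\eta)\theta-\eta)t\ \ge\ (\tfrac12-3\eta)t\ \ge\ \beta(1+\eta)t.$$
She therefore pays the fee whenever $c\le(1+\eta)t$. This proves the first bound.

Next offer the prices $\kappa_j+r_j/2$ with no fee. Suppose that $j\in A$, $V_{-j}\le\tau$, $z_j\ge r_j$, $z_j>2\tau$ and $c\le z_j/(2\theta)$. Item $j$ alone gives surplus at least $z_j/2$. This covers the cost $\beta c$ and exceeds the surplus of every bundle without $j$, so she buys $j$. By independence, the markup on $j$ earns at least $\frac{1-\eta}{4}$ times the expression defining $D_j$ at $r_j$. Summing over $j$ proves the second bound. ∎

### 4.2 An Upper Bound on the Optimal Profit

Let $Y=\min\{V,\ W/(2\eta)\}$. This equals $V$ unless a single item accounts for almost all of the net value.

**Lemma 4.** $\mathrm{Profit}(2\kappa)\le2B+2\sum_jD_j+\mathbf E[Y\,G(V)]$.

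*Proof.* Take a rule in which every participant has $p>2\kappa(L)$. Since $v(L)-\kappa(L)\le V$, condition (1) shows that every participant has $c\le V$ and yields profit at most $V$.

Participants with $V\le\tau/\theta$ contribute at most $(\tau/\theta)G(\tau/\theta)$. This is at most $2B$, because $H(\tau)\ge1/2$. A participant with $W\ge2\eta V$ yields at most $V=Y$.

Each remaining participant has an item $j$ with $V_{-j}=W<2\eta V$. By subadditivity,
$$z_j>2\theta V>2\tau,\qquad\text{and so}\qquad c\le z_j/(2\theta).\tag{3}$$
We compare her payment with that of a single-item mechanism. Map each entry $(L,p)$ of the rule to the pair $(x,\pi)$, where $x$ is the probability that $L$ contains $j$ and $\pi=p-\kappa_jx>0$. Take the closure of this set of pairs and add $(0,0)$. Consider the single-item menu that sells probability $x$ at the discounted price $\pi/2$, and let $\psi_j$ be its payment rule.

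Let $(L,p)$ be our participant's entry, and let $(x,\pi)$ be its pair. Put $g=W+\kappa(L)-\kappa_jx$. Subadditivity gives $v(L)\le x\,v(\{j\})+g$, and monotonicity gives $v(L')\ge x'v(\{j\})$ for every other entry. Let $(x^*,\pi^*)$ be the pair that value $z_j$ selects from the discounted menu. By (1), and by the optimality of this selection,
$$xz_j-\pi+g\ge x^*z_j-\pi^*,\qquad x^*z_j-\pi^*/2\ge xz_j-\pi/2.$$
Adding these gives $\pi\le\pi^*+2g$. Therefore
$$p-2\kappa(L)\le2\psi_j(z_j)+2W\le2\psi_j(z_j)+Y.$$

By (3), the terms $\psi_j(z_j)$ contribute at most $\mathbf E[\psi_j(z_j)G(z_j/2\theta)\mathbf 1\{z_j>2\tau\}]$, which is at most $D_j$ by Lemma 1. The terms $Y$ together contribute at most $\mathbf E[Y\mathbf 1\{c\le V\}]=\mathbf E[YG(V)]$. ∎

Without costs, a term like $\mathbf E[Y]$ is bounded by concentration around the median. Here the weight $G(V)$ may sit arbitrarily far out in the tail, so we need an estimate at every scale. The next lemma provides one. It is the source of the threshold $1/2$.

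**Lemma 5.** *For $0<s\le2\eta t$, we have $\Pr[V\ge t,\ W\ge s]\le2H(\theta t)H(s)$.*

*Proof.* First suppose that some item has $z_j\ge\theta t$. Let $F_j$ be the event that $z_k<\theta t$ for all $k<j$. Since $s\le\theta t$, the complement of $F_j$ implies $V_{-j}\ge s$. Hence
$$\Pr[V_{-j}\ge s\mid F_j]\le\Pr[V_{-j}\ge s]\le H(s).$$
Also, $z_j$ is independent of the other items' signals. So this case has probability at most $\sum_j\Pr[F_j,\ z_j\ge\theta t]\,H(s)\le H(\theta t)H(s)$.

Now suppose that all $z_j<\theta t$. Let $J$ be the first index with $w(\{1,\dots,J\})\ge\theta t$. This prefix has net value below $2\theta t$, so $V\ge t$ forces $w(\{J+1,\dots,m\})\ge2\eta t\ge s$. Given $J$, the later signals keep their original distribution. So this case also has probability at most $H(\theta t)H(s)$. ∎

**Lemma 6.** $\mathbf E[Y\,G(V)]\le O(\eta^{-1}\log\eta^{-1})\cdot B$.

*Proof.* For $l\in\mathbb Z$, let $t_l=(1+\eta)^l$, $h_l=H(\theta t_l)$ and $y_l=t_lG(t_{l+1})$. Then $y_lh_l\le B$ and $y_{l+1}\ge(1+\eta)y_l$. Split the expectation according to $V\in[t_l,t_{l+1})$ and apply Lemma 5:
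$$\begin{aligned}\mathbf E[YG(V)]&\le(1+\eta)\sum_lG(t_{l+1})\int_0^{t_l}\Pr[V\ge t_l,\ W\ge2\eta s]\,ds\\&\le2(1+\eta)\,\mathbf E\Big[\sum_ly_lh_l\min\Big\{1,\frac V{2\eta t_l}\Big\}\Big].\end{aligned}$$
For each value of $V$, the terms with $V<\theta t_l$ sum to at most
$$B\sum_{d\ge0}\min\Big\{1,\frac{(1+\eta)^{-d}}{4\eta}\Big\}=O(\eta^{-1}\log\eta^{-1})\,B.$$
The terms with $V\ge\theta t_l$ have expectation at most
$$\sum_ly_lh_l^2=\sum_k(h_k^2-h_{k+1}^2)\sum_{l\le k}y_l\le\Big(1+\frac1\eta\Big)\sum_k2y_kh_k(h_k-h_{k+1})\le2\Big(1+\frac1\eta\Big)B.\qquad∎$$

*Proof of Theorem 1.* Lemmas 3, 4 and 6 give $\mathrm{Profit}(2\kappa)\le\alpha\cdot\mathrm{Simple}_\beta(\kappa,A)$ for all $\eta$-depleted $A$, where $\alpha=O(\eta^{-2}\log\eta^{-1})$. We may assume $\alpha\ge2/\eta$, so Lemma 2 with $a=2$ proves (b).

For (a), take $\epsilon=\frac14$, so that $\beta=\frac14$. Given $v$ and $A$, a tariff with prices at least $\kappa$ offers some surplus $u$ and earns a non-negative profit if the buyer enters. She enters with probability $G(4u)$ under the scaled cost, and with probability $G(u)\ge\Delta^{-2}G(4u)$ under the true cost. Thus $\mathrm{Simple}_1\ge\Delta^{-2}\,\mathrm{Simple}_{1/4}$, and we apply Lemma 2 with unscaled costs.

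For one subadditive buyer, use $\mathrm{OPT}\le\mathrm{Profit}(0)$ and $A=M$. ∎

## 5 Approximate Optimality of Pricing for Arbitrary Costs

### 5.1 Unit-Demand Buyers

We reduce the problem to one with a single item and a single buyer. Call an independent pair $(v_j,c)$ *$\rho$-priceable* if the following holds for all $a,b\ge0$ for which the conditioning is defined. In the single-item instance with value $(v_j-a\mid v_j\ge a)$ and independent cost $(c-b\mid c\ge b)$, posted pricing is a $\rho$-approximation.

GILL (Section 5) prove that, for one item and an independent non-negative cost, posted pricing is optimal if the value is MHR or DMR. They prove the same for any value distribution if the cost is a non-negative concave function of the value, and in particular if it is constant.

Each of these hypotheses survives the shifts above. This is immediate for MHR values and for constant costs. For DMR values it says that $f(v)(\phi(v)-a)$ is non-decreasing for $v\ge a$, which is the lemma in their Section 5.1.1. So $\rho=1$ in all cases of Theorem 3. By treating each cost separately, we also get $\rho\le d$ for any cost that takes $d$ values.

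**Lemma 7.** *Suppose that the buyer is unit-demand and that every pair $(v_j,c)$ is $\rho$-priceable. Let $A$ be $\delta$-depleted, and let $I$ be the value of $\mathrm{Simple}_1(\kappa,A)$ with zero fees. Then $\mathrm{Profit}(\kappa)\le(11+2\rho)\,I/(1-\delta)$.*

*Proof.* Let $w_j=v_j-\kappa_j$ and $V=\max\{0,w_1,\dots,w_m\}$, and let $V_{-j}$ be the same maximum without $w_j$. Let $\tau$ be a median of $V$. Since $\prod_j\Pr[w_j\le\tau]\ge1/2$, we have $\sum_j\Pr[w_j>\tau]\le\ln2$. Define
$$P=\sup_{r>0}r\,G(\tau-r),\qquad Q_j=\sup_{r>0}r\Pr[w_j-r\ge\max\{c,\tau\}].$$

With a common markup just below $r$, the buyer purchases whenever $V\ge\tau$, $c\le\tau-r$, and her best item is available. With item-specific markups just below $r_j$, she purchases $j$ whenever $w_j-r_j\ge\max\{c,\tau\}$, $V_{-j}\le\tau$ and $j\in A$. Hence
$$I\ \ge\ \frac{1-\delta}2\max\Big\{P,\ \sum_jQ_j\Big\}.\tag{4}$$

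Now take any rule. Replace each bundle in a participant's lottery by her favorite item in that bundle. This preserves (1) and does not lower the profit. An entry is then a vector $x\ge0$ with $\sum_jx_j\le1$, together with a profit $\pi$ that we may assume positive.

Let $u(w)$ be the supremum of $0$ and of $x\cdot w-\pi$ over all entries. The function $u$ is convex and at most $V$. A participant has $c\le u(w)=x\cdot w-\pi$. Hence each $w$ with $V\le\tau$ contributes at most $(\tau-u(w))G(u(w))\le P$.

Every other $w$ has an index $j$ with $w_j\ge V_{-j}$ and $w_j>\tau$. Fix $j$ and $w_{-j}$, and set
$$b=\max\{\tau,V_{-j}\},\qquad z=w_j-b,\qquad U(z)=u(b+z,w_{-j})-b,\qquad f=-U(0)\ge0.$$
The function $U$ is convex, with right derivative $U'\in[0,1]$. A participant with $z\ge0$ has $x\cdot w\le b+x_jz$ and $x_j\le U'(z)$. Therefore
$$\pi\le p(z):=zU'(z)-U(z),\qquad c-b\le U(z)\le z-f.$$
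We bound the contribution of these participants in three parts.

1. *Costs $c\ge b$.* The menu of pairs $(U'(z),p(z))$ is a single-item mechanism for value $z$ and cost $c-b$, and it gives value $z$ the surplus $U(z)$. By priceability, this part is at most $\rho\sup_rr\Pr[w_j-r\ge c\ge b]\le\rho Q_j$.

2. *Costs $c<b$, and the part $p(z)-f$ of the payment.* This is the payment rule of a truthful, individually rational mechanism without costs. By Lemma 1, this part is at most $\Pr[c<b]\cdot\sup_rr\Pr[w_j-r\ge b]\le Q_j$.

3. *Costs $c<b$, and the remaining payment $f$.* Participants have $c\le w_j-f$. Those with $w_j-f/2\ge\tau$ contribute at most $2Q_j$. The others have $c\le\tau-f/2$ and contribute at most $2P\Pr[w_j>\tau]$.

Averaging over $w_{-j}$ and summing over $j$ gives
$$\mathrm{Profit}(\kappa)\le(1+2\ln2)P+(\rho+3)\sum_jQ_j.$$
The lemma follows from (4), since $8+4\ln2<11$. ∎

*Proof of Theorem 3.* Take $\alpha=12+2\rho$ and $\delta=1/\alpha$, so that $(11+2\rho)/(1-\delta)=\alpha$. Lemma 2 with $a=1$ gives $\mathrm{OPT}\le(12+2\rho)\cdot\mathrm{Item}$. Now set $\rho=1$. ∎

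### 5.2 An Additive Buyer

With MHR values, the best bundle price for a buyer falls as her cost rises, because she must reach further into a light tail in order to participate. The seller would therefore like to charge less to buyers with higher values. Incentive compatibility works in the opposite direction. The next lemma shows that this conflict leaves little to gain over a single price.

**Lemma 8.** *Let $v_1,\dots,v_m$ be independent and MHR, let $V=\sum_jv_j$, and let $c$ be independent of $v$. If $T(v)\in[0,V]$ is non-decreasing in each coordinate, then*
$$\mathbf E[T\,\mathbf 1\{V-T\ge c\}]\le71\sup_rr\Pr[V-r\ge c].$$

*Proof.* Conditioning each $v_j$ on $v_j\le K$ preserves independence and the MHR property. By letting $K\to\infty$, we may therefore assume that the values are bounded. A sum of independent MHR variables is MHR (Barlow et al., 1963), so $H(y)=\Pr[V\ge y]$ is log-concave.

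*A random price.* For $\mu>0$, let $P_\mu$ be the law of $v$ reweighted in proportion to $e^{\mu V}$. This is a product measure. Under a product measure, non-decreasing functions are non-negatively correlated (Harris, 1960). It follows that the $\xi$-quantile $q_\mu(\xi)$ of $T$ under $P_\mu$ is non-decreasing in $\mu$. Define $r(\xi)=\inf_\mu\max\{q_\mu(\xi),1/\mu\}$. Then
$$1/\mu<r(\xi)\ \Rightarrow\ q_\mu(\xi)\ge r(\xi),\qquad1/\mu>r(\xi)\ \Rightarrow\ q_\mu(\xi)\le r(\xi).\tag{5}$$
Draw $\xi$ uniformly from $(0,1)$, and draw the price $\hat r$ uniformly from $[0,r(\xi)]$. We show that this one random price works for every fixed $c$.

*Smoothing the participation event.* Fix $c$ with $H(c)>0$; other costs contribute nothing. Let $1/\lambda$ maximize $rH(c+r)$. Put $h=H(c+1/\lambda)$ and $Z=\lambda(V-c)$. By optimality, $-\lambda$ is a supergradient of $\log H$ at $c+1/\lambda$. Hence $\Pr[Z\ge s]\le he^{1-s}$ for all real $s$. For $\omega(s)=\min\{e^{s/2},e^{2s}\}$, we get
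$$\mathbf E[\omega(Z)]=\int\omega'(s)\Pr[Z\ge s]\,ds\le3eh.$$

Let $\chi(y)=\min\{y,1/y\}$, with $\chi(0)=0$. Since $s^2\le16e^{-2}e^{s/2}$ for $s\ge0$, we have $y\le16e^{-2}\chi(y)\omega(s)$ whenever $0\le y\le s$. The event $V-T\ge c$ is the event $\lambda T\le Z$. Let $Q$ be the law of $v$ reweighted in proportion to $\omega(Z)$. Then
$$\mathbf E[T\,\mathbf 1\{V-T\ge c\}]\le\frac{48}e\cdot\frac h\lambda\,\mathbf E_Q[\chi(\lambda T)].\tag{6}$$

*Comparing quantiles.* The density of $Q$ with respect to $P_{\lambda/2}$ is non-decreasing in $v$, and its density with respect to $P_{2\lambda}$ is non-increasing. By Harris's inequality, the $\xi$-quantile $q(\xi)$ of $T$ under $Q$ lies between $q_{\lambda/2}(\xi)$ and $q_{2\lambda}(\xi)$. There are three cases.

- If $\lambda r(\xi)<1/2$, then (5) gives $q(\xi)\le r(\xi)$.
- If $\lambda r(\xi)>2$, then (5) gives $q(\xi)\ge r(\xi)$.
- Otherwise $\chi(\lambda r(\xi))\ge1/2$.

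In every case, $\chi(\lambda q(\xi))\le2\chi(\lambda r(\xi))$. Therefore
$$\mathbf E[\hat rH(c+\hat r)]\ge h\,\mathbf E[\hat r\,\mathbf 1\{\hat r\le1/\lambda\}]=\frac h{2\lambda}\mathbf E[\chi(\lambda r(\xi))]\ge\frac h{4\lambda}\mathbf E_Q[\chi(\lambda T)].$$
Together with (6), this gives the factor $192/e<71$ for each fixed $c$. Averaging over $c$ proves the lemma. ∎

*Proof of Theorem 4.* Take a rule with positive prices, and describe its entries by pairs $(x,p)$ with $x\in[0,1]^m$. Let $u(v)$ be the supremum of $0$ and of $x\cdot v-p$ over the entries. Then $T=V-u$ lies in $[0,V]$ and is non-decreasing. A participant pays $x\cdot v-u(v)\le T$ and has $c\le V-T$. Apply Lemma 8. ∎

## 6 Discussions

### 6.1 Simultaneous Participation

Our mechanisms show each buyer the unsold items before she decides. GILL ask whether forbidding all advance communication loses only a constant factor. The following example shows that it can lose a factor of $\Omega(n)$.

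There is one item and $n\ge2$ buyers, each with cost $6n$. Each has value $6n+1$ with probability $1/n$, and value $0$ otherwise. Sequentially posting the price $1$ earns at least $1-1/e$.

Now suppose that participation is simultaneous. Let $N$ count the participants with high value, and let $\nu=\mathbf E[N]$. Since $N$ is a sum of independent indicators with means at most $1/n$, we have $\Pr[N=2]\ge\nu(\nu-1/n)/(2e)$. Revenue is at most welfare net of costs, which is at most $\nu-6n\Pr[N=2]$. This is non-positive when $\nu\ge2/n$, so the revenue is at most $2/n$.

### 6.2 Open Questions

Our positive results prove existence. We make no claim about running time, and we have not optimized the constants.

1. Can the sequential tariffs of Theorem 1 be found in polynomial time?
2. What is the right dependence on $\Delta$, and what happens at $\beta=1/2$ exactly?
3. Does Theorem 4 have an analogue for several additive buyers?

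## A Missing Proofs for the Lower Bounds

In each construction, $Z$ is the constant that makes the probabilities of the costs sum to one.

### A.1 Proof of Theorem 2

Choose $\sigma>0$ with $\frac12+2\sigma<\beta(1-4\sigma)$, and let $L=1/\sigma$, so that $L>12$. Number the pairs $(s,l)$ with $1\le l\le s\le N$ in lexicographic order. For the $k$th pair $(s,l)$, set
$$a_k=\frac{\sigma l}s,\qquad g_k=\frac{\sigma^2}{s^2},\qquad y_k=1-3\sigma+\sigma^2\sum_{i\le s}\frac1{i^2},$$
$$d_k=(\tfrac12+a_k,\ \tfrac12-a_k),\qquad x_k=(y_k-a_k^2+a_k,\ y_k-a_k^2-a_k)\in[0,1]^2.$$
Then $x_h\cdot d_k=y_h+a_k^2-(a_k-a_h)^2$. It follows that $(x_k-x_h)\cdot d_k\ge g_k$ for all $h<k$.

Let $\xi_k=\xi^{3^k}$ for a small $\xi>0$. Independently for each item $j$, with probability $\xi_k$ the item is at *level $k$* and has value $L^kd_{k,j}$. With the remaining probability it has value $0$. The cost is $c_k=(1-4\sigma)L^k$ with probability $Z/(\xi_k^2L^k)$.

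Offer each $x_k$ at the price $g_kL^k/2$. These prices increase with $k$. A buyer with both items at level $k$ gets surplus at least $c_k$ from entry $k$, and strictly prefers it to every earlier entry. If her cost is $c_k$, she therefore pays at least $g_kL^k/2$. Thus
$$\mathrm{OPT}\ge\frac Z2\sum_kg_k\ge\frac{Z\sigma^2}2\ln N.$$

Now suppose that a buyer with cost $\beta c_k$ pays a positive amount. Her total value then exceeds $(\frac12+2\sigma)L^k$. So either both items are at level $k$, or some item is at a higher level. The second event has probability at most $4\xi_k^3$, and its total contribution is $o(Z)$ as $\xi\to0$. On the first event, an entry of price $p$ collects at most $p\sum_{k:L^k\ge p}ZL^{-k}\le2Z$.

A menu with $K$ entries therefore earns at most $2KZ+o(Z)$. Take $N$ large, and then $\xi$ small. ∎

### A.2 Proof of Theorem 5(a)

Let $a_0=\max\{1,1/\epsilon\}$ and $H(y)=\Pr[v\ge y]=e^{2a_0-2\sqrt y}$ for $y\ge a_0^2$. Then $\phi(v)=v-\sqrt v$, so $\phi'\ge1-\epsilon$. For $k=1,\dots,d$, let $a_k=2^ka_0$. The cost is $a_k^2$ with probability $Z/(a_kH(a_k^2))$.

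For every $s\ge1$, offer the item with probability $1-1/(2\sqrt s)$ at the price $\sqrt s/2$. Value $v$ selects $s=v$ and gets surplus $v-\sqrt v$. With cost $a_k^2$, the buyer participates and pays at least $a_k/2$ whenever $\sqrt v\ge a_k+1$. This has probability $e^{-2}H(a_k^2)$, so $\mathrm{OPT}\ge dZ/(2e^2)$.

A posted price $r$ earns
$$Z\sum_k\gamma_k\exp\Big(-2\Big(\sqrt{a_k^2+r}-a_k\Big)\Big),\qquad\text{where }\gamma_k=r/a_k.$$
The terms with $\gamma_k\le1$ sum to at most $2$. For $\gamma_k>1$, we have $\sqrt{a_k^2+r}-a_k\ge r/(2a_k+\sqrt r)\ge\sqrt{\gamma_k}/3$. Consecutive $\gamma_k$ differ by a factor of $2$, so these terms also sum to $O(1)$. Every price therefore earns $O(Z)$. ∎

*Remark.* With two additive items, even a public cost defeats tariffs. Take $(v,c)$ from this proof and a large constant $C$. Let the item values be $C-c$ and $\min\{v,C-1\}$, and let the participation cost be $C$. Neither item alone covers the cost, so a tariff acts as a posted price and earns $O(Z)$. Adding the first item to every lottery above still earns $\Omega(dZ)$.

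### A.3 Proof of Theorem 5(b)

The buyer's value for a bundle is the sum of her two highest item values in it. Let $\sigma=9^{-m}/6$ and $h_i=1+\sigma3^i$, and let $\lambda\to\infty$. Number the pairs of items, and give the $k$th pair $S$ the weight $w_S=2^{-k}\lambda^{-2}$. Put $\omega=\min_Sw_S/2$.

The value $v_i$ has hazard rate $3^i\lambda$ on $[0,h_i]$. Conditional on reaching $h_i$, it is uniform on $[h_i,h_i+\omega]$. This distribution is MHR for large $\lambda$. For $S=\{i,j\}$, let $n_S=3^i+3^j$ and
$$\xi_S=\Pr[v_i\ge h_i,\ v_j\ge h_j]\ge e^{-\lambda n_S(1+\sigma3^m)}.$$
The cost is $c_S=h_i+h_j-w_S$ with probability $Z/(w_S\xi_S)$.

For a different pair $S'$ to have value at least $c_S$, we need $n_{S'}\ge n_S+1$, and both of its item values must be at least $1-\sigma3^m$. This has probability at most $e^{-\lambda(n_S+1)(1-\sigma3^m)}\le e^{-\lambda/2}\xi_S$. These events contribute $o(Z)$ to any mechanism, so we exclude them. Selling each pair $S$ at the price $w_S$ then earns $(1-o(1))\binom m2Z$.

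Under a tariff, a buyer with cost $c_S$ participates only if the pair $S$ has value at least $c_S$. This has probability at most $2\xi_S$, and she pays at most $2w_S$ in total. Each of the $m+1$ charges $r$ in the tariff therefore collects at most $r\sum_{S:2w_S\ge r}2Z/w_S\le8Z$. So every tariff earns $O(mZ)$. ∎

## B Missing Proof for Exact Optimization

We reduce from Partition: given positive integers $a_1,\dots,a_\ell$, decide whether $\sum_i\pm a_i=0$ for some choice of signs. The values in our instance are $1,\dots,N$, where $N=2\ell+1$. We leave the masses unnormalized.

**Describing mechanisms.** Given a rule with positive prices, define the convex function $u$ as in the proof of Theorem 4. Put $T_k=k-u(k)$ for $0\le k\le N$, and put $T_{N+1}=T_N$. This sequence is concave and non-decreasing, with $T_0=0$ and $T_1\le1$. With $z_j=2T_j-T_{j-1}-T_{j+1}\ge0$, we have $T_k=\sum_{j=1}^Nz_j\min\{j,k\}$.

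A type $(k,c)$ pays only if $T_k\le k-c$. Her allocation is at most $1-(T_{k+1}-T_k)$, so she pays at most $\sum_{j\le k}jz_j$. Conversely, for every such sequence, the menu with exactly these allocations and payments is truthful and attains these bounds.

**The instance.** Set
$$A=8\sum_ia_i,\qquad\mu=N^{-4},\qquad\eta=\frac1{20A^2N^4},\qquad\gamma=\eta AN^2.$$
Let $b_1=0$ and $b_{2i}-b_{2i-1}=b_{2i+1}-b_{2i}=A(\ell+1-i)$. Let $e_1=e_N=0$ and $e_{2i}=a_i$, and let $e_k=A$ for all other $k$. With $E=\{2,4,\dots,2\ell,N\}$, define
$$R_j=1+\mu\sum_{k\in E}\min\{j,k\}-\mu\,\mathbf 1\{j\text{ even}\}\quad(1\le j\le N),\qquad R_{N+1}=0.$$
There are two kinds of types.

- *Heavy type $k$* has value $k$, cost $k-1-\eta(b_k+e_k)$, and mass $R_k/k-R_{k+1}/(k+1)$.
- *Light type $i$* has value $2i$, cost $2i-1-\eta(b_{2i}-a_i)$, and mass $2\eta\mu a_i$.

Since $1\le R_j\le1+N^{-2}$ for $j\le N$, each heavy mass is at least $N^{-2}$. The heavy masses sum to $R_1$. No type pays more than her value minus her cost, which is at most $1+\gamma$. Let
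$$K=1+\mu\sum_{k\in E}(1+\eta(b_k+e_k))\ \ge\ R_1.$$
We show that the optimal revenue exceeds $K-\eta\mu/2$ if and only if a partition exists.

Write $T_k=1+\eta(b_k+d_k)$, and let $y_i=z_{2i}/\eta=2d_{2i}-d_{2i-1}-d_{2i+1}\ge0$. Heavy type $k$ can participate if and only if $d_k\le e_k$. Light type $i$ can participate if and only if $d_{2i}\le-a_i$. By telescoping,
$$\sum_i(-1)^i(2d_{2i}-y_i)=-d_1+(-1)^\ell d_N.\tag{7}$$

**If no partition exists.** If some heavy type cannot participate, the revenue is at most $(1+\gamma)(R_1-N^{-2}+\eta\mu A/4)<K-\eta\mu$. Otherwise the heavy types pay at most
$$\sum_jz_jR_j=K+\eta d_1+\eta\mu\Big(d_N+\sum_i(d_{2i}-a_i-y_i)\Big).\tag{8}$$
The light types pay at most $\eta\mu\big(\sum_i2a_i\mathbf 1\{d_{2i}\le-a_i\}+\gamma A/4\big)$, and $\gamma A/4<1/100$. Since $d_1,d_N\le0$ and $d_{2i}\le a_i$, the total revenue is at most $K-\eta\mu(\Lambda-1/100)$, where
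$$\Lambda=|d_1|+|d_N|+\sum_iy_i+\sum_i\operatorname{dist}(d_{2i},\{-a_i,a_i\}).$$
Round each $d_{2i}$ to the nearer of $\pm a_i$. By (7), this produces a signed sum of the $a_i$ whose absolute value is at most $\Lambda$. That sum is a non-zero integer, so $\Lambda\ge1$, and the revenue is below $K-\eta\mu/2$.

**If a partition exists.** Choose $d_{2i}\in\{-a_i,a_i\}$ with $\sum_i(-1)^id_{2i}=0$. Set $d_1=0$ and $d_{2i+1}=2d_{2i}-d_{2i-1}$. Then all $y_i=0$ and all $|d_k|\le A/4$, and (7) gives $d_N=0$.

The slopes of $b$ are at least $A$, and they drop by $A$ at each interior odd index. Hence $T$ is concave and non-decreasing. In the corresponding menu, all heavy types participate and pay the amount in (8). Each participating light type pays at least $z_1\ge1-\gamma$. The revenue is therefore at least $K-\eta\mu/100$.

All numbers in the instance have polynomially many bits, which proves Theorem 6. ∎
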